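\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\av[1]{\left\langle #1\right\rangle}
\newcommand\Dbar{\overline{D}}

\begin{document}

\title{Pinned Distances and General Position in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szemer\'edi's count of isosceles triangles shows that among $n$ points of $\R^d$, no $d+1$ of them on a hyperplane, some point has at least $(n-1)/(d+1)$ distinct distances to the others. We prove that the constant $1/(d+1)$ can be improved in every dimension $d\geq 2$. In the plane we improve the constant $1/3$ for all sets with at most $cn^2$ concyclic or collinear quadruples, with no condition on collinear triples. This answers a question of Erd\H{o}s on sets with no four points on a circle, provided that lines are counted as circles. Both statements follow from Theorem \ref{thm:main}. The question of Erd\H{o}s with no restriction on lines remains open, see Problem \ref{pro:lines}.
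\end{abstract}

\section{Introduction}\label{sec:intro}

The number of distinct distances in a finite set of points has been studied since the work of Erd\H{o}s \cite{Erd46}; see \cite[Chapter 5]{BMP} and \cite{GK15}. Pieces of lattices determine a sublinear number of distances, but they contain many collinear and many concyclic points. Once such degeneracies are forbidden, a linear lower bound is easy to obtain, and the difficulty lies in improving its constant. The best known question of this kind is the following, see \cite{Erd75}.

\begin{conjecture}[Szemer\'edi]\label{conj:sz}
Any $n$ points in the plane, no three of them collinear, determine at least $\lfloor n/2\rfloor$ distinct distances.
\end{conjecture}

Szemer\'edi proved that some point of such a set has at least $(n-1)/3$ distinct distances to the remaining ones. Distances measured from a single point are called \emph{pinned}. For points in convex position the constant $1/3$ was raised to $13/36$ by Dumitrescu \cite{Dum06}, and slightly further by Nivasch, Pach, Pinchasi and Zerbib \cite{NPPZ13}. The work closest to ours is the recent preprint \cite{Lin26}, which improves the bound $n/3$ on the number of distinct distances by a linear term for planar sets with no three points collinear.

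We consider two situations which these results do not cover. The first is that of higher dimensions. A set in $\R^d$ is in \emph{general position} if no hyperplane contains $d+1$ of its points. For such sets Szemer\'edi's argument gives $(n-1)/(d+1)$ pinned distances.

\begin{problem}[General position in $\R^d$]\label{pro:space}
Is there a constant $c_d>0$ such that every sufficiently large set of $n$ points in general position in $\R^d$ has a point with at least $(\frac1{d+1}+c_d)n$ pinned distances?
\end{problem}

The second situation is that of planar sets with no four points on a circle. Here \emph{every} point has at least $(n-1)/3$ pinned distances. The next question goes back to Erd\H{o}s. In \cite{Erd87,EP90} it appears with the further assumption that no three points are collinear.

\begin{problem}[No four points on a circle]\label{pro:circle}
Is there a constant $c>0$ such that every sufficiently large planar set of $n$ points, no four of them on a circle, has a point with at least $(\frac13+c)n$ pinned distances?
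\end{problem}

Our main result, Theorem \ref{thm:main}, improves Szemer\'edi's bound in every dimension, assuming only a second moment estimate for the number of points on a perpendicular bisector. It gives an affirmative answer to Problem \ref{pro:space} for all $d\geq 2$, see Corollary \ref{cor:space}. In view of \cite{Lin26}, the interest of that corollary is in the range $d\geq 3$. The theorem also answers Problem \ref{pro:circle} when lines are counted as circles. In fact, collinear triples need not be restricted, and a small quadratic number of concyclic or collinear quadruples can be allowed, see Theorem \ref{thm:circle}.

Our proof uses compactness and does not give explicit constants. We do not prove Conjecture \ref{conj:sz}, and we have not been able to settle Problem \ref{pro:circle} for sets with arbitrarily many collinear quadruples.

\section{Pinned distances and bisectors}\label{sec:count}

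Let $P\subset\R^d$ be a set of $n\geq 2$ points. For a function $f$ on the ordered pairs of distinct points of $P$, we write $\av{f}$ for its average over all $n(n-1)$ such pairs.

\begin{definition}\label{def:main}
For $p\in P$, let $D(p)$ be the number of distinct values $|p-q|$ with $q\in P\setminus\{p\}$, and put
$$\Dbar(P):=\frac1n\sum_{p\in P}D(p).$$
For distinct $p,q\in P$, the \emph{multiplicity} and the \emph{bisector number} of the pair $(p,q)$ are
\begin{align*}
m(p,q)&:=\#\{x\in P:\ |p-x|=|p-q|\},\\
b(p,q)&:=\#\{x\in P:\ |x-p|=|x-q|\}.
\end{align*}
\end{definition}

We have $D(p)=\sum_{q\neq p}1/m(p,q)$. Moreover, the ordered triples $(p,q,q')$ of distinct points with $|p-q|=|p-q'|$ can be counted either by the pair $(p,q)$ or by the pair $(q,q')$. This gives
\begin{equation}\label{eq:identities}
\mbox{a) }\ \Dbar(P)=(n-1)\av{1/m},\qquad\qquad \mbox{b) }\ \av{m}=1+\av{b}.
\end{equation}
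By convexity we obtain Szemer\'edi's inequality
\begin{equation}\label{eq:sz}
\Dbar(P)\geq\frac{n-1}{1+\av{b}}.
\end{equation}

\begin{example}\label{ex:general}
The points counted by $b(p,q)$ lie on a hyperplane. If $P$ is in general position, then $b\leq d$, and \eqref{eq:sz} gives $\Dbar(P)\geq (n-1)/(d+1)$. The vertices of a regular simplex have $\Dbar(P)=1=n/(d+1)$, so the restriction to large $n$ in Problem \ref{pro:space} is necessary.
\end{example}

\begin{remark}\label{rmk:design}
Suppose that $P$ is in general position and $\Dbar(P)=(n-1)/(d+1)$. Then $m=d+1$ and $b=d$ for all pairs. Thus the spheres centered at the points of $P$ cut out a block design on $P$. Choose one of these spheres at random, and list its center followed by its $d+1$ points in random order. Any two entries of this list then form a uniformly distributed pair of distinct points of $P$. The next definition describes the limiting form of this situation.
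\end{remark}

\begin{definition}\label{def:star}
Let $\mu$ be a Borel probability measure on $\R^d$. An \emph{$s$--star with law $\mu$} is a sequence $X_0,X_1,\ldots,X_s$ of pairwise independent random points, each with law $\mu$, such that almost surely
$$|X_0-X_1|=|X_0-X_2|=\cdots=|X_0-X_s|.$$
The star is \emph{trivial} if $\mu$ is a point mass.
\end{definition}

\begin{example}\label{ex:simplex}
There is a nontrivial $d$--star in $\R^d$. Let $X_0$ be a uniformly chosen vertex of a regular simplex. With probability $\frac1{d+1}$ put $X_1=\cdots=X_d=X_0$, and otherwise let $X_1,\ldots,X_d$ be the other $d$ vertices in random order. For $i\neq j$, the pair $(X_i,X_j)$ takes each of its $(d+1)^2$ possible values with the same probability.
\end{example}

\section{Beyond Szemer\'edi's inequality}\label{sec:main}

Our main result is the following. It involves the bisector numbers only through an average, which is what makes the application in Section \ref{sec:circle} possible.

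\begin{theorem}[Pinned distances in $\R^d$]\label{thm:main}
For all integers $k\geq d\geq 2$ there is a constant $c=c(d,k)>0$ with the following property. If $P\subset\R^d$ has $n\geq 1/c$ points and
$$\av{b(b-1)}\leq k(k-1)+c,$$
then
$$\Dbar(P)\geq\Big(\frac1{k+1}+c\Big)n.$$
\end{theorem}

The proof rests on the fact that Example \ref{ex:simplex} is extremal.

\begin{proposition}[Rigidity of stars]\label{prop:star}
Let $X_0,\ldots,X_s$ be a nontrivial $s$--star in $\R^d$ whose law has a finite fourth moment. Then $s\leq d$.
\end{proposition}

\begin{proof}
After a translation we may assume that the law $\mu$ has mean zero. Put $\sigma^2=\int|x|^2\,d\mu$, which is positive since the star is nontrivial. Let $\Sigma$ be the support of $\mu$. The $d+1$ polynomials
\begin{equation}\label{eq:span}
x_1,\ \ldots,\ x_d,\ |x|^2-\sigma^2
\end{equation}
have mean zero, and they span a subspace $F\subset L^2(\mu)$ of dimension $r\leq d+1$. Choose linear combinations $\psi_1,\ldots,\psi_r$ of these polynomials which form an orthonormal basis of $F$, and let $\psi=(\psi_1,\ldots,\psi_r):\R^d\to\R^r$.

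For $p\in\R^d$ the polynomial
$$f_p(x):=|x-p|^2-|p|^2-\sigma^2=(|x|^2-\sigma^2)-2\,p\cdot x$$
defines an element of $F$. Let $v(p)\in\R^r$ be its coordinate vector, which is an affine function of $p$. Continuous functions which agree almost everywhere agree on $\Sigma$, so
\begin{equation}\label{eq:coordinates}
f_p(x)=v(p)\cdot\psi(x)\qquad\mbox{for all }x\in\Sigma.
\end{equation}
In particular, for $p\in\Sigma$ we have
\begin{equation}\label{eq:negative}
v(p)\cdot\psi(p)=-|p|^2-\sigma^2<0.
\end{equation}
Hence $u(p):=v(p)/|v(p)|$ is well defined and continuous on $\Sigma$.

Consider the random vector and the random number
$$S=\psi(X_1)+\cdots+\psi(X_s),\qquad h=u(X_0)\cdot\psi(X_1).$$
The vectors $\psi(X_i)$ are pairwise independent, with mean zero and identity covariance matrix. Therefore $\E|S|^2=sr$. Since $u(X_0)$ is a unit vector independent of $X_1$, we also have $\E h^2=1$. The value $f_p(x)$ depends only on $p$ and $|x-p|$, so \eqref{eq:coordinates} shows that almost surely $u(X_0)\cdot\psi(X_i)=h$ for all $i\geq1$. Thus $u(X_0)\cdot S=sh$, and
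\begin{equation}\label{eq:bessel}
0\leq\E\,\big|S-sh\,u(X_0)\big|^2=\E|S|^2-s^2\,\E h^2=s(r-s).
\end{equation}
This proves $s\leq r\leq d+1$.

Suppose now that $s=d+1$. Then $r=d+1$, and \eqref{eq:bessel} gives
\begin{equation}\label{eq:equality}
\psi(X_1)+\cdots+\psi(X_s)=s\,\big(u(X_0)\cdot\psi(X_1)\big)\,u(X_0)\qquad\mbox{almost surely.}
\end{equation}
Fix $p\in\Sigma$ and $\delta>0$. As $X_0$ and $X_1$ are independent, with positive probability both lie within distance $\delta$ of $p$. On this event all the $X_i$ almost surely belong to $\Sigma$, lie within distance $3\delta$ of $p$, and satisfy \eqref{eq:equality}. Letting $\delta\to0$, we obtain by continuity
\begin{equation}\label{eq:parallel}
\psi(p)=\big(u(p)\cdot\psi(p)\big)\,u(p)=-\frac{|p|^2+\sigma^2}{|v(p)|^2}\;v(p)\qquad\mbox{for all }p\in\Sigma,
\end{equation}
where the second equality uses \eqref{eq:negative}.

Since $r=d+1$, the polynomials \eqref{eq:span} form a basis of $F$. The coefficient of $|x|^2-\sigma^2$ in this basis is a linear functional on $F$ which takes the value $1$ on every $f_p$. In other words, there is a vector $w\in\R^r$ with $w\cdot v(p)=1$ for all $p$. By \eqref{eq:parallel} the function $w\cdot\psi$ is negative at every point of $\Sigma$. This is impossible, because $w\cdot\psi$ has mean zero.
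\end{proof}

\begin{remark}
Inequality \eqref{eq:bessel} is a form of Bessel's inequality, applied after the usual lifting of $\R^d$ to a paraboloid. The idea of normalizing a configuration and then comparing a global second moment with local ones is well known. It appears in the work of Forster \cite{For02} and in the rank bounds for design matrices of Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY11}. Here it gives $s\leq d+1$, which is exactly the borderline case of Remark \ref{rmk:design}. The improvement comes from the spheres of small radius used in \eqref{eq:parallel}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s=k+1$. If the theorem fails, then there are sets $P_\nu\subset\R^d$ with $n_\nu\to\infty$ points such that
\begin{equation}\label{eq:contra}
\av{b(b-1)}\leq k(k-1)+o(1),\qquad \av{1/m}\leq\frac1s+o(1).
\end{equation}
Here we used (\ref{eq:identities}a), and all limits are taken as $\nu\to\infty$. From these sets we construct a nontrivial $s$--star with finite fourth moment. As $s\geq d+1$, this will contradict Proposition \ref{prop:star}.

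\medskip
\textbf{Step 1: the numbers $b$ and $m$ are almost constant.}
By convexity and \eqref{eq:contra} we have $\av{m}\geq s-o(1)$, so $\av{b}\geq k-o(1)$ by (\ref{eq:identities}b). Hence
$$\av{(b-k)^2}=\av{b(b-1)}-(2k-1)\av{b}+k^2\leq o(1).$$
It follows that
\begin{equation}\label{eq:b}
\av{|b-k|}\to0,
\end{equation}
and therefore $\av{m}\to s$. Using \eqref{eq:contra} again, we get
$$\av{(m-s)^2/m}=\av{m}-2s+s^2\av{1/m}\leq o(1).$$
A positive integer $m\neq s$ satisfies $m\leq(s+1)|m-s|$, and hence $m\leq(s+1)^2(m-s)^2/m$. We conclude that
\begin{equation}\label{eq:m}
\av{m\cdot\mathbf 1_{m\neq s}}\to0.
\end{equation}

\medskip
\textbf{Step 2: approximate stars.}
Consider all sequences $(x_0,x_1,\ldots,x_s)$ of distinct points of $P_\nu$ such that $\{x_1,\ldots,x_s\}$ is the full intersection of $P_\nu$ with a sphere centered at $x_0$. By \eqref{eq:m} such sequences exist for large $\nu$. Let $(X_0^\nu,\ldots,X_s^\nu)$ be one of them, chosen uniformly at random.

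For $i\geq1$, the pair $(X_0^\nu,X_i^\nu)$ is uniformly distributed on the pairs of multiplicity $s$. By \eqref{eq:m}, the proportion of such pairs among all pairs tends to $1$.

For distinct $i,j\geq1$, the probability that $(X_i^\nu,X_j^\nu)$ equals a given pair $(q,q')$ of distinct points is proportional to
$$b_0(q,q'):=\#\{p\in P_\nu:\ |p-q|=|p-q'|\mbox{ and }m(p,q)=s\}.$$
We have $b_0\leq b$, and counting triples as in (\ref{eq:identities}b) gives
$$\av{b-b_0}=\av{(m-1)\cdot\mathbf 1_{m\neq s}}\to0.$$
Together with \eqref{eq:b} this shows that $\av{|b_0-k|}\to0$.

Let $\mu_\nu$ be the uniform probability measure on $P_\nu$. The diagonal has measure $1/n_\nu\to0$ under $\mu_\nu\otimes\mu_\nu$. So there are numbers $\varepsilon_\nu\to0$ such that
\begin{equation}\label{eq:tv}
\Big|\Pr\big((X_i^\nu,X_j^\nu)\in A\big)-(\mu_\nu\otimes\mu_\nu)(A)\Big|\leq\varepsilon_\nu
\end{equation}
for all distinct $i,j\in\{0,\ldots,s\}$ and all $A\subset\R^d\times\R^d$.

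\medskip
\textbf{Step 3: normalization and tails.}
Among the closed balls containing at least $\frac34n_\nu$ points of $P_\nu$, choose one of minimal radius. This radius is positive. All our conditions are invariant under similarities, so we may assume that the chosen ball is the unit ball centered at the origin. Put
$$a_\nu(R)=\mu_\nu\{x:\ |x|>R\},$$
so that $a_\nu(R)\leq\frac14$ for $R\geq1$.

Let $R\geq 1$. If $|X_0^\nu|\leq1$ and $|X_1^\nu|>R+2$, then
$$|X_2^\nu|\geq|X_2^\nu-X_0^\nu|-1=|X_1^\nu-X_0^\nu|-1\geq|X_1^\nu|-2>R.$$
In this case both $X_1^\nu$ and $X_2^\nu$ have norm greater than $R$. Applying \eqref{eq:tv} to the pairs $(X_0^\nu,X_1^\nu)$ and $(X_1^\nu,X_2^\nu)$, we find
$$\tfrac34\,a_\nu(R+2)-\varepsilon_\nu\leq a_\nu(R)^2+\varepsilon_\nu.$$
Thus $a_\nu(R+2)\leq\frac13a_\nu(R)+\frac83\varepsilon_\nu$, and by induction
\begin{equation}\label{eq:tail}
a_\nu(1+2t)\leq3^{-t}+4\varepsilon_\nu\qquad\mbox{for all integers }t\geq0.
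\end{equation}

\medskip
\textbf{Step 4: passing to the limit.}
Each $\mu_\nu$ has finite support and $\varepsilon_\nu\to0$, so \eqref{eq:tail} shows that the sequence $(\mu_\nu)$ is tight. By \eqref{eq:tv} the joint laws of $(X_0^\nu,\ldots,X_s^\nu)$ are tight as well. By Prokhorov's theorem we may pass to a subsequence along which $\mu_\nu$ converges weakly to a probability measure $\mu$, and $(X_0^\nu,\ldots,X_s^\nu)$ converges in law to some $(X_0,\ldots,X_s)$.

By \eqref{eq:tv} every pair $(X_i,X_j)$ with $i\neq j$ has law $\mu\otimes\mu$. The equality of the distances $|X_0-X_i|$ is a closed condition, so it holds almost surely. Hence $X_0,\ldots,X_s$ is an $s$--star with law $\mu$. The sets $\{|x|>1+2t\}$ are open, so \eqref{eq:tail} gives $\mu\{|x|>1+2t\}\leq3^{-t}$. In particular $\mu$ has a finite fourth moment.

Finally, suppose that $\mu$ is the point mass at a point $z$. Then for large $\nu$ the open ball of radius $\frac12$ about $z$ contains more than $\frac34n_\nu$ points of $P_\nu$, which contradicts the minimality of the unit ball. So the star is nontrivial, and the proof is complete.
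\end{proof}

If no hyperplane contains more than $k$ points of $P$, then $b\leq k$ for every pair, and the hypothesis of the theorem holds. The case $k=d$ of the resulting statement solves Problem \ref{pro:space}.

\begin{corollary}\label{cor:space}
Let $k\geq d\geq2$ and let $c=c(d,k)$. If $P\subset\R^d$ has $n\geq1/c$ points, at most $k$ of them on any hyperplane, then some point of $P$ has at least $(\frac1{k+1}+c)n$ pinned distances. In particular, a large set of $n$ points in $\R^3$ with no four coplanar has a point with at least $(\frac14+c(3,3))n$ pinned distances.
\end{corollary}

\begin{problem}\label{pro:explicit}
Find explicit values for the constants $c(d,k)$. Can the bound $n/(d+1)$ for sets in general position be improved by a factor greater than $1$ which is independent of $d$?
\end{problem}

\section{Planar sets with few concyclic quadruples}\label{sec:circle}

We now turn to Problem \ref{pro:circle}. Call a set of four points in the plane \emph{degenerate} if it lies on a circle or on a line, and let $Q(P)$ be the number of degenerate four-element subsets of $P$. A bisector may now contain more than two points of $P$. However, two points lie on only one line, and a line is rarely the bisector of more than one pair. The next lemma makes this precise.

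\begin{lemma}\label{lem:kites}
For every set $P$ of $n\geq2$ points in the plane we have
$$\av{b(b-1)}\leq2+\frac{84\,Q(P)}{n(n-1)}.$$
\end{lemma}

\begin{proof}
All sums below run over the lines $\ell$ containing at least two points of $P$. Let $k_\ell$ be the number of points of $P$ on $\ell$, and let $j_\ell$ be the number of unordered pairs of points of $P$ whose perpendicular bisector is $\ell$. Then
\begin{equation}\label{eq:kites}
n(n-1)\av{b(b-1)}=2\sum_\ell j_\ell\,k_\ell(k_\ell-1),\qquad \sum_\ell k_\ell(k_\ell-1)=n(n-1).
\end{equation}
Two different pairs with the same bisector are disjoint. Their four points are either collinear or the vertices of an isosceles trapezoid (possibly a rectangle), so they form a degenerate quadruple. A quadruple splits into two pairs in three ways, and a pair determines its bisector. Hence
\begin{equation}\label{eq:quadruples}
\sum_\ell\binom{j_\ell}2\leq3Q(P),\qquad\mbox{and clearly}\qquad\sum_\ell\binom{k_\ell}4\leq Q(P).
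\end{equation}

We claim that for all integers $j\geq0$ and $k\geq2$,
\begin{equation}\label{eq:elementary}
(j-1)\,k(k-1)\leq12\binom j2+6\binom k4.
\end{equation}
This is obvious for $j\leq1$. For $j\geq2$ and $k\leq3$, the left hand side is at most $6(j-1)\leq 12\binom j2$. For $j\geq2$ and $k\geq4$ we have $k(k-1)\leq6(k-2)(k-3)$, and the inequality of arithmetic and geometric means gives
$$(j-1)\,k(k-1)\leq6(j-1)^2+\frac{k^2(k-1)^2}{24}\leq12\binom j2+6\binom k4.$$

Summing \eqref{eq:elementary} over $\ell$ and using \eqref{eq:kites} and \eqref{eq:quadruples}, we obtain
$$\sum_\ell j_\ell\,k_\ell(k_\ell-1)\leq n(n-1)+42\,Q(P),$$
and the lemma follows.
\end{proof}

\begin{theorem}[Few concyclic quadruples]\label{thm:circle}
There is a constant $c>0$ such that every planar set $P$ of $n\geq1/c$ points with $Q(P)\leq cn^2$ satisfies
$$\Dbar(P)\geq\Big(\frac13+c\Big)n.$$
In particular, every sufficiently large set of $n$ points with no four on a circle or on a line has a point with at least $(\frac13+c)n$ pinned distances.
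\end{theorem}

\begin{proof}
Let $c_0=c(2,2)$ be the constant of Theorem \ref{thm:main}, and put $c=\min\{c_0,1\}/168$. Since $n^2\leq2n(n-1)$, Lemma \ref{lem:kites} gives
$$\av{b(b-1)}\leq2+168c\leq2+c_0.$$
Now apply Theorem \ref{thm:main} with $d=k=2$.
\end{proof}

By Theorem \ref{thm:circle}, a large set with no four points on a circle and with $\Dbar(P)<(\frac13+c)n$ must have more than $cn^2$ collinear quadruples. In such a set many pairs on one line may share a midpoint, and hence a bisector, so that Lemma \ref{lem:kites} is no longer strong enough. This is the part of Problem \ref{pro:circle} which we leave open.

\begin{problem}\label{pro:lines}
Does the conclusion of Theorem \ref{thm:circle} hold, for some $c>0$, for all large planar sets with no four points on a circle, however many of their quadruples are collinear?
\end{problem}

\end{document}
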